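\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The $6\cdot2^t+2$ series of line arrangements]
{A Short Proof for the $6\cdot2^t+2$ Series\\ of Line Arrangements with Many Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parpalak and Utkin proved that for every $N=6\cdot2^t+2$ some arrangement of $N$
lines with two triple points has exactly $(N(N-5/2)+1)/3$ bounded triangular faces,
more than any simple arrangement can have. We give a short self-contained proof.
It doubles the even arrangement as a whole, using explicit lines whose crossings
are located by one trigonometric identity. The initial eight lines are constructed
for arbitrarily prescribed intercepts. No numerical estimates of coordinates are
needed.
\end{abstract}

\maketitle

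\section{Introduction}

\subsection{Background}

How many bounded triangular faces can $N$ lines in the plane have? This question is
known as the Kobon triangle problem. If $N$ is even and no three lines are
concurrent, Blanc~\cite[Theorem~1]{blanc} showed that the number $a_3$ of such faces
satisfies
\begin{equation}\label{eq:blanc}
a_3\le\left\lfloor\frac{N(N-\frac52)}3\right\rfloor .
\end{equation}
The main theorem of Parpalak and Utkin~\cite[Section~2]{pu} says that two triple
points suffice to exceed \eqref{eq:blanc} by one for all $N=6\cdot2^t+2$.

Series of this kind are built by \emph{doubling}: one line is thickened into a narrow
bundle of lines that weave through the rest of the arrangement. For pseudolines the
method is due to Harborth~\cite{harborth} and Roudneff~\cite{roudneff}, and it was
extended by Blanc~\cite[Section~4]{blanc}. Versions for straight lines, which require
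prescribed slopes or intercepts, were found by Forge and Ram\'irez
Alfons\'in~\cite{fra} and by Bartholdi, Blanc and Loisel~\cite[Proposition~3.1]{bbl}.

The proof in~\cite{pu} relies on the estimates of~\cite{bbl}, which concern simple
arrangements of an odd number of lines. It extends them to multiple points, sets one
of eight initial lines aside, and doubles the other seven. To put the eighth line
back, it determines the rightmost crossing on every new line, with a separate
analysis of the first step, and checks that no triangle is destroyed. The initial
lines have parameters depending on $t$, and their crossings are ordered by explicit
estimates.

\subsection{Overview of results}

We prove the same theorem (Theorem~\ref{thm:series}) without using any earlier
result. Three changes make the proof short.
\begin{enumerate}
\item No line is set aside. One doubling lemma takes $n+2$ lines to $2n+2$ lines and
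adds exactly $n^2+n/2$ triangles, for every even $n$.
\item The intercepts come from an arithmetic progression of angles that stops
slightly short of both ends of $(0,\pi)$. The crossings of the new lines then fall
strictly between the old lines, by an exact formula. The correction term in the
slopes of~\cite{bbl}, and the estimates that go with it, become unnecessary.
\item The initial arrangement is constructed for \emph{any} seven intercepts, using
only their order.
\end{enumerate}

The other ingredients are borrowed. The weaving pattern is the classical one, as
described in~\cite[Section~4]{blanc}. Our new lines belong, after a projective change
of coordinates, to the family $y=\text{const}\cdot\sin2\beta\,(x-\tan\beta)$ that
forms the leading term in~\cite{bbl}, where the addition of angles is also used to
locate crossings. The combinatorial type of the initial arrangement and the choice of
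the line to be thickened are those of~\cite{pu}.

\section{The series of $6\cdot2^t+2$ lines}

Throughout, an \emph{arrangement} is a finite set of pairwise nonparallel lines in
$\mathbb R^2$. Its \emph{vertices} are the points where lines cross. A vertex is
\emph{simple} if it lies on exactly two lines, \emph{multiple} otherwise, and
\emph{triple} if it lies on exactly three. We write $a_3(\mathcal A)$ for the number
of faces of $\mathcal A$ that are bounded triangles.

\begin{theorem}[Parpalak--Utkin]\label{thm:series}
Let $t\ge0$ be an integer and $N=6\cdot2^t+2$. Some arrangement $\mathcal C_t$ of $N$
lines has two triple points, no other multiple points, and
\[
a_3(\mathcal C_t)=\frac{N(N-\frac52)+1}{3}.
\]
\end{theorem}

A line enters a triangle exactly when it crosses some side at an interior point. This
gives the usual test for faces: three nonconcurrent lines bound a face if and only
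if, on each of them, the crossings with the other two are neighboring vertices.

Let $Y$ be the $x$-axis. Given numbers $x_0<\dots<x_n$, put $A_k=(x_k,0)$. We call an
arrangement $\{Y,L_0,\dots,L_n\}$ \emph{alternating over} $(x_0,\dots,x_n)$ if
\begin{itemize}
\item[(D1)] $L_k$ crosses $Y$ at $A_k$, for $0\le k\le n$;
\item[(D2)] for $1\le k\le n$, the triangle $\Delta_k$ formed by $Y,L_{k-1},L_k$ is a
face, and it lies above $Y$ for odd $k$ and below $Y$ for even $k$.
\end{itemize}

\subsection{The starting arrangement}

\begin{lemma}\label{lem:seed}
Over any $x_0<\dots<x_6$ there is an alternating arrangement with exactly $15$
triangular faces, two triple points, and no other multiple points.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.6,font=\small]
\fill[gray!30]
 (0,0)--(1,0)--(1.5,.5)          (1,0)--(2,0)--(-.333,-1.333)
 (2,0)--(3,0)--(3,.571)          (3,0)--(4,0)--(3,-2)
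 (4,0)--(5,0)--(4.2,.4)          (5,0)--(7,0)--(7.667,-1.333)
 (1.5,.5)--(2.333,1.333)--(3,1)  (2.333,1.333)--(3,2)--(3,1)
 (3,2)--(5,4)--(3,8)             (5,4)--(7,6)--(5.5,3)
 (4.8,1.6)--(6,2)--(5.889,2.222) (4.8,1.6)--(5.889,2.222)--(5.5,3)
 (3,1)--(4.8,1.6)--(3.4,.8)      (3,.571)--(3,1)--(3.4,.8)
 (3.4,.8)--(4.8,1.6)--(4.2,.4);
\draw (-1,0)--(8.4,0) node[right]{$Y$}  (-1,-.333)--(8.4,2.8) node[right]{$L_0$}
 (-1,-2)--(8,7) node[right]{$L_1$}      (-1,-1.714)--(8.4,3.657) node[right]{$L_2$}
 (3,-2.6)--(3,8.6) node[right]{$L_3$}   (2.7,-2.6)--(7.8,7.6) node[above]{$L_4$}
 (-1,3)--(8.4,-1.7) node[right]{$L_5$}  (2.7,8.6)--(8.3,-2.6) node[right]{$L_6$};
\node[above right] at (3,1) {$P$}; \node[below right] at (4.8,1.6) {$Q$};
\end{tikzpicture}
\caption{An instance of Lemma~\ref{lem:seed}. The lines $L_0,\dots,L_6$ have
intercepts $0,1,2,3,4,5,7$ and slopes $\frac13,1,\frac47,\infty,2,-\frac12,-2$.}
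\label{fig:seed}
\end{figure}

\begin{proof}
\emph{Step 1. Four steep lines} (see Figure~\ref{fig:seed}).
Draw $L_3,L_6$ vertically through $A_3,A_6$, and $L_1,L_4$ with slope $1$ through
$A_1,A_4$. These lines form a parallelogram whose only corner below $Y$ is
$L_3\cap L_4$. Now turn $L_4$ and $L_6$ slightly counterclockwise about $A_4$ and
$A_6$. Two more crossings, $L_1\cap L_4$ and $L_3\cap L_6$, appear far above $Y$.
Writing $k$ for $L_k$, the crossings from bottom to top are
\[
L_1:\ Y,3,6,4;\qquad L_3:\ 4,Y,1,6;\qquad L_4:\ 3,Y,6,1;\qquad L_6:\ Y,4,1,3.
\]

\emph{Step 2. Three flat lines.}
Draw $L_0$ through $A_0$ with a small positive slope, and set
\[
P=L_0\cap L_3,\qquad Q=L_0\cap L_4,\qquad L_5=A_5P,\qquad L_2=A_2Q.
\]
As the slope of $L_0$ tends to zero, $P\to A_3$ and $Q\to A_4$, so all three flat
lines tend to $Y$. We may therefore assume that they meet each steep line $L_k$ as
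close to $A_k$ as we please, in particular before it meets any other steep line.

Since $P$ and $Q$ are above $Y$, the line $L_2$ rises and $L_5$ falls. Since $A_2$
and $A_5$ are below $L_0$, the line $L_2$ passes from below $L_0$ to above it at $Q$,
and $L_5$ passes from above $L_0$ to below it at $P$. These facts give the order of
$Y,L_0,L_2,L_5$ along every steep line. In particular, $L_2$ is below $L_5$ on $L_3$
and above it on $L_4$, so $L_2$ and $L_5$ cross between these two lines. All orders
are now known:
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\multicolumn{2}{l}{\text{left to right}}&\multicolumn{2}{l}{\text{bottom to top}}\\[2pt]
Y  &0,\ 1,\ 2,\ 3,\ 4,\ 5,\ 6 & L_1&2,\ Y,\ 0,\ 5,\ 3,\ 6,\ 4\\
L_0&Y,\ 1,\ 3/5,\ 2/4,\ 6     & L_3&4,\ Y,\ 2,\ 0/5,\ 1,\ 6\\
L_2&1,\ Y,\ 3,\ 5,\ 0/4,\ 6   & L_4&3,\ Y,\ 5,\ 0/2,\ 6,\ 1\\
L_5&1,\ 0/3,\ 2,\ 4,\ Y,\ 6   & L_6&5,\ Y,\ 0,\ 2,\ 4,\ 1,\ 3
\end{array}
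\]
A slash joins two lines met at the same point. Thus every two lines cross, and the
triple points $P,Q$ are the only multiple points.

\emph{Step 3. The triangles.}
We apply the test for faces to the table. In the rows $Y$, $L_1$, $L_6$, every pair
of neighbors gives a face. These faces are
\[
Y01,\ Y12,\ Y23,\ Y34,\ Y45,\ Y56;\qquad 015,\ 135,\ 136,\ 146;\qquad 026,\ 246.
\]
Any further triangular face uses only $L_0,L_2,L_3,L_4,L_5$. By the rows $L_3$ and
$L_4$, it is one of $023$, $235$, $045$, $245$, $025$. Here $023$ fails in the row
$L_2$ and $045$ fails in the row $L_5$, while the other three pass. The total is
$15$. Finally, the rows of the steep lines show that the first six faces lie
alternately above and below $Y$, as (D2) requires.
\end{proof}

\subsection{The doubling step}

We describe the abscissa $x=-\cot\alpha$ by its \emph{angle} $\alpha\in(0,\pi)$; it
increases with $\alpha$. Fix $\varepsilon\in(0,\pi/3)$. The \emph{grid}
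$G_n=(x_0,\dots,x_n)$ is defined by
\[
x_k=-\cot\alpha_k,\qquad \alpha_k=\varepsilon+kd,\qquad d=\frac{\pi-3\varepsilon}n ,
\]
so its angles run from $\varepsilon$ to $\pi-2\varepsilon$ in equal steps. Let
\[
I_c=(x_{c-1},x_c)\quad(1\le c\le n),\qquad I_{n+1}=(x_n,\infty).
\]
In this subsection we assume that
\begin{equation}\label{eq:hyp}
n\ge2\text{ is even}\qquad\text{and}\qquad d>2\varepsilon .
\end{equation}
Congruences between indices are taken modulo the odd number $n+1$. For each $c$,
exactly one $i\in\{0,\dots,n\}$ satisfies $2i\equiv c$, and the other $n$ indices
split into $n/2$ pairs $\{i,j\}$ with $i+j\equiv c$.

Put $\beta_0=0$ and $\beta_i=\alpha_i-d/2$ for $1\le i\le n$. For $\lambda>0$,
consider the lines
\[
M_i:\quad y=-\lambda\sin\beta_i\,(x\sin\beta_i+\cos\beta_i),\qquad 0\le i\le n.
\]
Then $M_0=Y$. For $i\ge1$, the line $M_i$ has negative slope and crosses $Y$ at
$x=-\cot\beta_i$. These $n$ intercepts complete $G_n$ to $G_{2n}$.

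\begin{lemma}\label{lem:bundle}
The lines $M_0,\dots,M_n$ have the following properties.
\begin{itemize}
\item[(a)] If $i\ne j$, then $M_i$ and $M_j$ cross. The abscissa of the crossing does
not depend on $\lambda$ and lies in the interval $I_c$ with $c\equiv i+j$.
\item[(b)] Let $1\le c\le n$ and $2i\equiv c$. Over $I_c$, the line $M_i$ lies above
all the other $M_j$ if $c$ is odd, and below them if $c$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
At $x=-\cot\alpha$ the height of $M_i$ is
\begin{equation}\label{eq:height}
-\lambda\,\frac{\sin\beta_i\,\sin(\alpha-\beta_i)}{\sin\alpha}
=\lambda\,\frac{\cos\alpha-\cos(\alpha-2\beta_i)}{2\sin\alpha}.
\end{equation}
The angles $\beta_i$ are distinct modulo $\pi$. Hence, for $i\ne j$, the lines $M_i$
and $M_j$ have equal heights exactly when $\alpha\equiv\beta_i+\beta_j\pmod\pi$.

Let $i\le j$, $j\ge1$, and let $c\in\{1,\dots,n+1\}$ satisfy $c\equiv i+j$. From
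$nd=\pi-3\varepsilon$ we get
\begin{equation}\label{eq:sums}
\beta_i+\beta_j=
\begin{cases}
\alpha_c-d/2 &\text{if } i=0,\\
\alpha_{c-1}+\varepsilon &\text{if } i\ge1 \text{ and } i+j=c,\\
\alpha_c-2\varepsilon+\pi &\text{if } i+j=c+n+1.
\end{cases}
\end{equation}
Since $2\varepsilon<d$ and $\alpha_n+\varepsilon<\pi$, in each case this sum is,
modulo $\pi$, the angle of a point of $I_c$. This proves (a).

For (b), use \eqref{eq:sums} with $j=i$. If $c$ is even, then $2i=c$, and
$\alpha=2\beta_i$ is the angle of a point of $I_c$. There $\cos(\alpha-2\beta_i)=1$,
so by \eqref{eq:height} no $M_j$ is lower than $M_i$. If $c$ is odd, then
$2i=c+n+1$, and we take $\alpha=2\beta_i-\pi$. There the cosine is $-1$, so no $M_j$
is higher than $M_i$. By (a), $M_i$ meets no other $M_j$ over $I_c$, so the
comparison is strict and holds over the whole interval.
\end{proof}

\begin{lemma}[doubling]\label{lem:doubling}
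Assume \eqref{eq:hyp}, and let $\mathcal A=\{Y,L_0,\dots,L_n\}$ be alternating over
$G_n$. For all sufficiently small $\lambda>0$, the set
$\mathcal B=\mathcal A\cup\{M_1,\dots,M_n\}$ is an arrangement that is alternating
over $G_{2n}$. It has the same multiple points as $\mathcal A$, with the same
multiplicities, and
\[
a_3(\mathcal B)=a_3(\mathcal A)+n^2+\frac n2 .
\]
\end{lemma}

\begin{proof}
We refer to $M_0=Y,M_1,\dots,M_n$ as the \emph{bundle}. Only finitely many conditions
will be imposed on $\lambda$, and each holds once $\lambda$ is small enough.

\emph{Step 1. The crossings along the bundle.}
As $\lambda\to0$, every $M_i$ tends to $Y$. We may thus assume that each vertex of
$\mathcal A$ above $Y$ is above the whole bundle, and each vertex below $Y$ is below
it. Moreover, $M_i$ crosses $L_k$ at a point tending to $A_k$, whereas the abscissas
of the points $M_i\cap M_j$ stay fixed. Lemma~\ref{lem:bundle}(a) therefore gives the
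complete order of crossings on $M_i$:
\begin{itemize}
\item[($*$)] From left to right, $M_i$ meets $L_0,\dots,L_n$ in this order. It meets
$M_j$ ($j\neq i$) strictly between $L_{c-1}$ and $L_c$ if $i+j\equiv c$ with
$1\le c\le n$, and after $L_n$ if $i+j\equiv n+1$.
\end{itemize}
Different $j$ give different $c$, so all vertices on the bundle are simple. Hence
$\mathcal B$ is an arrangement, and its multiple points and their multiplicities are
those of $\mathcal A$. We now count its triangular faces by their number of sides on
the bundle.

\emph{Step 2. At least two sides on the bundle: $n^2+n/2$ faces.}
Such a face has a corner $M_i\cap M_j$; let $c\equiv i+j$. By ($*$), the neighbors of
this vertex on both $M_i$ and $M_j$ are the crossings with $L_{c-1}$ and $L_c$, or
with $L_n$ alone if $c=n+1$. So the third side lies on one of these lines.

Conversely, each such choice gives a face. Indeed, no further line meets the two
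closed sides on $M_i$ and $M_j$, whereas a line entering a triangle meets at least
two of its closed sides. There are $n/2$ pairs $\{i,j\}$ for each $c$. A pair gives
two faces for each of $c=1,\dots,n$ and one face for $c=n+1$, for a total of
$(2n+1)\,n/2$.

\emph{Step 3. Exactly one side on the bundle: $n$ faces.}
If this side lies on $M_i$, then by ($*$) the other two lie on $L_{c-1}$ and $L_c$,
where $1\le c\le n$ and $2i\equiv c$. So there is one candidate triangle $T_c$ for
each $c$. We show that it is a face. Let $c$ be odd; for even $c$, exchange ``above''
and ``below''.

The side of $T_c$ on $M_i$ meets no other line of the bundle, by ($*$), and has
points over $I_c$. By Lemma~\ref{lem:bundle}(b), it lies above every $M_j$ with
$j\ne i$. So does the opposite corner $L_{c-1}\cap L_c$, by (D2) and Step~1. Hence no
line of the bundle enters $T_c$. The two corners on $M_i$ are above $Y$ and close to
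$A_{c-1}$ and $A_c$, so $T_c\subset\Delta_c$. As $\Delta_c$ is a face of
$\mathcal A$, no $L_k$ enters $T_c$ either.

\emph{Step 4. No side on the bundle: $a_3(\mathcal A)-n$ faces.}
Such a face is a triangular face of $\mathcal A$ with no side on $Y$. Conversely,
take a triangular face of $\mathcal A$ with no side on $Y$. No two lines $L_k$ meet
on $Y$, so its corners lie strictly on one side of $Y$. By Step~1 they lie on that
side of the whole bundle, and the triangle remains a face. The triangular faces of
$\mathcal A$ that do have a side on $Y$ are exactly $\Delta_1,\dots,\Delta_n$, which
gives the stated number.

Adding the counts of Steps 2--4 proves the formula for $a_3(\mathcal B)$.

\emph{Step 5. Alternation.}
The lines $L_0,M_1,L_1,\dots,M_n,L_n$ cross $Y$ at the points of $G_{2n}$, in this
order. By Step~2 applied to the pair $\{0,i\}$, the triangles $YL_{i-1}M_i$ and
$YM_iL_i$ are faces. Since $M_i$ has negative slope and meets $L_{i-1},Y,L_i$ from
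left to right, the first triangle is above $Y$ and the second is below. This is (D2)
for $\mathcal B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:series}}

Let $n=6\cdot2^t$ and $\varepsilon=1/n$. For every even $m$ with $2\le m\le n$, the
step of the grid $G_m$ is at least $(\pi-3\varepsilon)\varepsilon>2\varepsilon$, so
\eqref{eq:hyp} holds for $G_m$. Take the arrangement of Lemma~\ref{lem:seed} over
$G_6$, and apply Lemma~\ref{lem:doubling} $t$ times. The result $\mathcal C_t$ has
$N=n+2$ lines, two triple points, and no other multiple points.

The function $f(m)=m^2/3+m/2$ satisfies $f(6)=15$ and $f(2m)=f(m)+m^2+m/2$. Hence
\[
a_3(\mathcal C_t)=f(n)=\frac{(n+2)(n-\frac12)+1}{3}=\frac{N(N-\frac52)+1}{3}.
\]
This completes the proof.\qed

\section{Discussion}

The two margins of the grid explain why no estimates are needed. For $\varepsilon=0$,
formula \eqref{eq:sums} would place the crossings of the new lines exactly at the
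angles of the old intercepts. This is the degeneracy that~\cite{bbl} resolves by
perturbing the slopes. The margins move all these crossings to the correct side at
once, and they are the same for every grid $G_n$. They are taken unequal because,
with equal margins, the lines $M_i$ and $M_{n+1-i}$ would be parallel.

Lemma~\ref{lem:doubling} preserves the difference $a_3-N(N-\frac52)/3$ for every even
$N$, so it is not tied to the starting arrangement used here. To obtain another
series, it suffices to find, for some even $n$, arrangements of $n+2$ lines that are
alternating over $G_n$ for arbitrarily small $\varepsilon$ and have the desired number
of triangles. The computer enumerations of~\cite{pu} and the upper bound conjectured
there are independent of the argument above, and we do not address them.

\begin{thebibliography}{9}

\bibitem{blanc}
J.~Blanc, The best polynomial bounds for the number of triangles in a simple
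arrangement of $n$ pseudo-lines, \emph{Geombinatorics} 21 (2011); arXiv:0801.2845.

\bibitem{pu}
R.~Parpalak and D.~Utkin, Non-simple arrangements of lines and pseudolines with many
triangles, arXiv:2611.03096 (2026).

\bibitem{harborth}
H.~Harborth, Some simple arrangements of pseudolines with a maximum number of
triangles, \emph{Ann. New York Acad. Sci.} 440 (1985), 31--33.

\bibitem{roudneff}
J.-P.~Roudneff, On the number of triangles in simple arrangements of pseudolines in
the real projective plane, \emph{Discrete Math.} 60 (1986), 243--251.

\bibitem{fra}
D.~Forge and J.~L.~Ram\'irez Alfons\'in, Straight line arrangements in the real
projective plane, \emph{Discrete Comput. Geom.} 20 (1998), 155--161.

\bibitem{bbl}
N.~Bartholdi, J.~Blanc and S.~Loisel, On simple arrangements of lines and
pseudo-lines in $\mathbb P^2$ and $\mathbb R^2$ with the maximum number of triangles,
\emph{Contemp. Math.} 453 (2008), 105--116; arXiv:0706.0723.

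\end{thebibliography}

\end{document}
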